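\documentclass[prl,aps,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Geometric Phase Differences along Regular and Chaotic Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the classical limit of the difference between the geometric phases of neighboring quantum states of a driven nonlinear oscillator with a hard wall. For displaced number states that evolve exactly, along any trajectory that does not graze the wall, the phase is ${\cal A}/\hbar+(n+\frac12)\Theta$, up to explicit multiples of $\pi$ and an error $O(\hbar^{1/2})$. Here ${\cal A}$ is the phase space area of the trajectory, and $\Theta$ is a classical angle built from the Laplacian of ${\cal A}$ with respect to the initial point. Open paths are closed by a translation. No adiabaticity, periodicity or integrability is assumed, and the result extends to times logarithmic in $\hbar$. For the driven impact oscillator we prove that $\Theta$ grows at exactly twice the Lyapunov exponent. The Frenet-Serret phase, which had been proposed as the classical limit, grows subexponentially and vanishes on symmetric periodic orbits where $\Theta$ does not.
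\end{abstract}
\pacs{03.65.Vf, 03.65.Sq, 05.45.Mt}
\maketitle

A quantum state carried along a path in Hilbert space acquires a phase that depends on the path alone. Berry found this phase for slow cycles of a parameter\cite{berry}, and it was later freed from the adiabatic and cyclic restrictions\cite{AA,MS}. In integrable systems its classical counterpart is the Hannay angle $\theta_h$, which is tied to the phases $\gamma_n$ of neighboring states by Berry's relation $\theta_h=-\partial_n\gamma_n$.\cite{hannay}

How much of this relation survives without invariant tori is an old question. The Hannay angle has been extended to rapid cycles of a torus\cite{BH} and to slow open paths\cite{pati}, and it has recently been given a variational form for slow driving\cite{siburg}. For cyclic states of quadratic Hamiltonians, $\gamma_n=-(n+\frac12)\theta_h$.\cite{GC} For anharmonic potentials, geometric phases have been obtained within Gaussian approximations.\cite{OL} For slowly driven chaotic systems there is a classical 2-form that describes an average over levels\cite{RB}, and a classical anholonomy in a special class of models\cite{jar}. None of these gives the phase difference for the exact quantum evolution along an individual chaotic trajectory.

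Satija and Balakrishnan\cite{SB} proposed an answer, based on numerical work on a driven impact oscillator. They regarded a trajectory as the space curve ${\bf r}=(x,\dot x,\ddot x)$ and formed its Frenet-Serret (FS) phase, the integrated torsion
\begin{equation}
\phi_c=\int\tau\,|\dot{\bf r}|\,dt,\qquad
\tau=\frac{\dot{\bf r}\cdot(\ddot{\bf r}\times\dddot{\bf r})}{|\dot{\bf r}\times\ddot{\bf r}|^2},
\label{fs}
\end{equation}
where the integral runs over the flights between impacts. They suggested that $\phi_c$ is related to the difference between the geometric phases of two neighboring states centered on the trajectory. Here we prove that this difference does converge to a classical angle, for regular and chaotic motion alike, and we give the angle explicitly in Eqs.~(\ref{theta}) and (\ref{main}). We then show that it is not determined by $\phi_c$, and that it measures the Lyapunov exponent, Eq.~(\ref{growth}).

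We consider a particle on $x>0$ that is reflected elastically at $x=0$, with
\begin{equation}
H=\tfrac12p^2+V(x,t),\qquad V=\tfrac12\omega_0^2x^2+U(x,t),\qquad \omega_0>0 .
\label{ham}
\end{equation}
Here $U(0,t)=0$, and $\partial_xU$ is smooth and bounded together with all its derivatives. The impact oscillator of Ref.~\cite{SB} is the case $U=-fx\cos t$. Primes denote $x$ derivatives, and $F(t)=-V'(0,t)$ is the force at the wall.

Let $z_t=(x_t,p_t)$, $0\le t\le T$, be a trajectory that starts and ends off the wall and avoids the grazing point $(0,0)$. It has $N$ impacts, at times $t_j$ and with speeds $v_j$. Let $M_t=\partial z_t/\partial z_0$, and fix $\Lambda\ge2$ such that
\begin{equation}
T\le\Lambda,\qquad \Lambda^{-1}\le|z_t|\le\Lambda,\qquad \|M_t\|\le\Lambda,\qquad x_0,\,x_T\ge\Lambda^{-1}.
\label{Lam}
\end{equation}
We write $O_\Lambda(a)$ for a quantity bounded by $C\Lambda^Ca$. The constant $C$ may depend on $V$, on the quantum number and on the order of an expansion, but not on $\hbar$ or the trajectory.

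We will need the effect of an impact to second order. Take the impact at time zero, with speed $v$. A neighbor displaced by $(\delta x,\delta p)$ reaches the wall at
$t_*=\delta x/v+\delta x\,\delta p/v^2+F\delta x^2/2v^3+\cdots$.
Continue its incoming and outgoing arcs smoothly through the wall. Their sum $X$ obeys $X(t_*)=\dot X(t_*)=0$ and $\ddot X=2F(t)+O(t_*^2)$. Evaluating $X$ and $\dot X$ at time zero gives the outgoing displacement,
\begin{equation}
\delta x_+=-\delta x+\frac{F}{v^2}\delta x^2,\qquad
\delta p_+=-\delta p-\frac{2F}{v}\delta x-\frac{2F}{v^2}\delta x\,\delta p-\Big(\frac{\dot F}{v^2}+\frac{F^2}{v^3}\Big)\delta x^2 ,
\label{impact}
\end{equation}
up to cubic terms.

The classical angle has three ingredients. The first is the area enclosed by the trajectory and its chord,
\[
{\cal A}(z_0)=\int_0^Tp_t^2\,dt+\tfrac12(p_0+p_T)(x_0-x_T).
\]
The second is the Laplacian $\Delta=\omega_0^{-1}\partial_{x_0}^2+\omega_0\partial_{p_0}^2$, taken at fixed $T$. It is the sum of the second derivatives along $e_1=(\omega_0^{-1/2},0)$ and $e_2=(0,\omega_0^{1/2})$. The third is the rotation of the linearized flow. By Eq.~(\ref{impact}), the matrix $(-1)^NM_T$ is generated by the variational equation together with a shear $\delta p\to\delta p+2(F/v)\delta x$ at each impact. We set
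\[
(-1)^NM_T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
\mu=\tfrac12\Big[a+d+i\Big(\omega_0b-\frac c{\omega_0}\Big)\Big]=|\mu|e^{i\theta}.
\]
Since $\det M_T=1$, we have $|\mu|\ge1$. The angle $\theta$ is followed continuously from zero, with each shear switched on linearly. The classical angle is
\begin{equation}
\Theta=\tfrac12\Delta{\cal A}+(-1)^N\,{\rm Im}\,\mu-\theta .
\label{theta}
\end{equation}

A second form of $\Theta$ is useful. Write $\Omega(z,z')=px'-xp'$ for two phase space points, and let
$\Sigma=\int_0^T(\frac12p^2-V)dt-\frac12(x_Tp_T-x_0p_0)$. Then
\begin{equation}
{\cal A}=\Sigma+\tfrac12\Omega(z_T,z_0)+\int_0^TH\,dt .
\label{area}
\end{equation}
In the variation of the action the terms from the impact times cancel, because an impact conserves energy. Hence
$d[\Sigma+\frac12\Omega(z_T,z_0)]=\frac12\Omega(z_T-z_0,dz_T+dz_0)$.
We differentiate once more and use $\sum_i\Omega(M_Te_i,e_i)=-2(-1)^N{\rm Im}\,\mu$. This gives
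\begin{equation}
\Theta=\tfrac12\Delta\!\int_0^T\!H\,dt+\tfrac14\Omega(z_T-z_0,\xi_T)-\theta,\qquad \xi_t=\Delta z_t .
\label{theta2}
\end{equation}
If the flow is linear, $\xi=0$. If also the ellipse with semiaxes $e_1,e_2$ returns to itself, then $-\Theta$ is the total advance of the angle variable minus its dynamical part, which is the Hannay angle of Ref.~\cite{BH}.

To evaluate the first term of Eq.~(\ref{theta2}), put $g(x,t)=(T-t)\partial_tV$ and $\Gamma_t=\sum_i(M_te_i)(M_te_i)^{\sf T}$. Then $\int H\,dt=TH(z_0,0)+\int g\,dt$, and $g$ vanishes at the wall. Delaying an impact by $t_*$ adds $g'vt_*^2+O(t_*^3)$ to the last integral, since the two arcs are about $2v(t_*-t)$ apart. Therefore
\begin{equation}
\Delta\!\int_0^T\!H\,dt=T\Delta H(z_0,0)+\int_0^T(g'\xi_x+g''\Gamma_{xx})\,dt+\sum_j\frac{2g'(0,t_j)\Gamma_{xx}(t_j)}{v_j}.
\label{lapH}
\end{equation}

We now turn to the quantum problem. Put $\epsilon=\hbar^{1/2}$, $\nu=n+\frac12$ and $\hat\eta=-i\partial_y$. Let $\chi_n(y)$ be the eigenfunctions of $\frac12(\hat\eta^2+\omega_0^2y^2)$, and write $u^\epsilon(x)=\epsilon^{-1/2}u(x/\epsilon)$. The translation by $z=(q,p)$ is
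\[
W(z)\psi(x)=e^{ip(x-q/2)/\hbar}\psi(x-q),\qquad W(z)W(z')=e^{i\Omega(z,z')/2\hbar}W(z+z').
\]
As in Ref.~\cite{SB}, we start from the displaced number state $W(z_0)\chi_n^\epsilon$. We subtract its mirror image, which is negligible on $x>0$, and normalize. In Ref.~\cite{SB} the state is kept in displaced form at all times, but that form does not vanish at the wall. We use instead the exact solution $\psi_n(t)$ of the Schr\"odinger equation with $\psi_n=0$ at $x=0$, extended by zero to $x<0$.

The Mukunda-Simon phase\cite{MS} of this path is
$\gamma_n^{\rm MS}=\arg\langle\psi_n(0)|\psi_n(T)\rangle+\hbar^{-1}\int_0^T\langle H\rangle dt$.
If $z_T\neq z_0$, the overlap is smaller than any power of $\hbar$, as the construction below shows. We therefore append one more leg, a rigid translation that brings the centroid $\bar z_T=(\langle x\rangle,\langle p\rangle)$ back to $\bar z_0$. The Mukunda-Simon phase of the completed path is
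\begin{equation}
\gamma_n=\arg\langle\psi_n(0)|W(\bar z_0-\bar z_T)\psi_n(T)\rangle+\frac1\hbar\Big[\int_0^T\langle H\rangle\,dt-\Omega(\bar z_0,\bar z_T)\Big].
\label{gam}
\end{equation}
The last term comes from the generator of the translation. This definition uses only the quantum path.

Our main result is the following. \emph{For every $n$ and every trajectory obeying Eq.~(\ref{Lam}),}
\begin{equation}
\gamma_n=\frac{\cal A}\hbar+\Big(n+\frac12\Big)\Theta+\pi(n+1)N+\arg P_n(1/|\mu|)+\frac{O_\Lambda(\hbar^{1/2})}{|P_n(1/|\mu|)|}\pmod{2\pi},
\label{main}
\end{equation}
\emph{where $P_n$ is the Legendre polynomial. The phase is well defined whenever the bound on the error is less than one. If $z_T=z_0$, the same formula holds for $\gamma_n^{\rm MS}$.}

Since $P_n$ is real, $\gamma_{n+1}-\gamma_n\to\Theta$ modulo $\pi$, away from the zeros of $P_n$ and $P_{n+1}$. This is Berry's relation for a single trajectory. For the two states compared in Ref.~\cite{SB},
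\begin{equation}
\gamma_3-\gamma_1\to
\begin{cases}2\Theta,&|\mu|^2<5/3,\\ 2\Theta+\pi,&|\mu|^2>5/3,\end{cases}\pmod{2\pi}.
\label{31}
\end{equation}

We prove Eq.~(\ref{main}) in four steps. We use the wave packet expansion of Hagedorn and of Combescure and Robert\cite{HCR}, and match traces at the wall as in Ralston's reflection of Gaussian beams\cite{ralston}. The leading order does not suffice. The centroid departs from $z_t$ by a distance of order $\hbar$, as is known from corrected Gaussian dynamics\cite{OL} and atom interferometry\cite{LES}, and this changes $\gamma_n$ by an amount of order one. Throughout we may assume that $\epsilon$ is smaller than a fixed power of $1/\Lambda$.

The first step is to construct an approximate solution. On the whole line, the packet $e^{i\Sigma_t/\hbar}W(z_t)u^\epsilon$ solves the Schr\"odinger equation if
\begin{equation}
i\partial_tu=\Big[h(t)+\frac\epsilon6V'''y^3+\frac{\epsilon^2}{24}V''''y^4+\cdots\Big]u,\qquad h=\tfrac12(\hat\eta^2+V''y^2),
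\label{profile}
\end{equation}
with the derivatives taken at $x_t$. We solve this order by order with $u=\sum_{k\le K}\epsilon^ku_k$ and $u(0)=\chi_n$.

The force on the trajectory is $O(\Lambda)$. For a small constant $c_0$, the windows $|t-t_j|\le c_0\Lambda^{-2}$ are therefore disjoint and lie in $(0,T)$, so that $N=O_\Lambda(1)$. In a window, the continued incoming and outgoing arcs $q_-$ and $q_+$ satisfy $\pm\dot q_\pm\ge1/2\Lambda$. Outside the windows, $x_t$ is at least a constant times $\Lambda^{-3}$, because a point closer to the wall has $|p|\ge1/2\Lambda$ and lies in a window. Outside the windows we use one packet. Inside a window we use the sum $\psi_-+\psi_+$ of packets on the two arcs, with profiles $u_\pm$ at time $t_j$.

To match them, put $t=t_j+\epsilon s$ and $\sigma=\pm v$. The phase $\Sigma-qp/2$ of a packet at the wall has time derivative
\[
-\tfrac12p^2+qV'-V=-\tfrac12v^2-\sigma F\epsilon s-\tfrac12(F^2+\sigma\dot F-2V''v^2)\epsilon^2s^2+\cdots .
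\]
The profile is evaluated at $y=-\sigma s-\frac12\epsilon Fs^2+\cdots$, and it evolves by $1-i\epsilon sh+\cdots$. Taylor expansion in $\epsilon$ at fixed $s$ thus gives
\begin{equation}
\psi_\pm(0,t)=\epsilon^{-1/2}\exp\Big(\frac{i\Sigma_{t_j}}\hbar-\frac{iv^2s}{2\epsilon}-\frac{i\sigma Fs^2}2\Big)\,({\cal B}_\sigma u_\pm)(-\sigma s).
\label{trace}
\end{equation}
Here ${\cal B}_\sigma=1+\epsilon B_\sigma+\cdots$ is a series of polynomials in $y$ and $\hat\eta$ with coefficients $O_\Lambda(1)$, and
\[
B_\sigma=i\Big[\Big(\frac{F^2}{6\sigma^3}+\frac{\dot F}{6v^2}+\frac{V''}{6\sigma}\Big)y^3+\frac{y\hat\eta^2}{2\sigma}-\frac F{2v^2}y^2\hat\eta\Big].
\]
The two traces cancel through order $K$ if $u_+={\cal B}_v^{-1}R\,{\cal B}_{-v}u_-$ through that order, where
\[
Ru(y)=-e^{iFy^2/v}u(-y),\qquad R^{-1}yR=-y,\qquad R^{-1}\hat\eta R=-\hat\eta-\frac{2F}vy .
\]
Computing $B_{-v}-R^{-1}B_vR$, we find
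\begin{equation}
u_+=R\Big\{1+i\epsilon\Big[\Big(\frac{\dot F}{3v^2}+\frac{F^2}{v^3}\Big)y^3+\frac F{v^2}\,y\hat\eta y\Big]+\cdots\Big\}u_- .
\label{refl}
\end{equation}

The second step is to bound the error. Let $\hat M_t$ be the unitary operator composed of the propagators of $h$ and the operators $R$. It transforms $(y,\hat\eta)$ by $M_t$. By Dyson's formula, $\hat M_t^{-1}u_k(t)$ is obtained by applying at most $k$ factors to $\chi_n$ and summing or integrating over their times. Each factor is a polynomial in $M_{t'}(y,\hat\eta)$ of bounded degree, with coefficients $O_\Lambda(1)$. Since $N$ and $T$ are $O_\Lambda(1)$, so is every Schwartz seminorm of $u_k$ and of its time derivatives on each arc.

The residual of a packet in the Schr\"odinger equation is then $O_\Lambda(\epsilon^{K+3})$ in norm. In a window $|q_\pm|/\epsilon\ge|s|/2\Lambda$, so the Taylor remainders in Eq.~(\ref{trace}) and their $s$ derivatives decay rapidly in $s$. The boundary value $w(t)$ of the approximate solution therefore obeys $|w|+\hbar|\dot w|=O_\Lambda(\epsilon^{K+1/2})$. We remove it by subtracting $w(t)$ times a fixed bump function of $x$. The packets added or dropped at the ends of a window lie behind the wall, and cost less than any power of $\epsilon$. The operators $H(t)$ have a common domain, and Duhamel's formula bounds the norm error by $O_\Lambda(\epsilon^{K-3/2})$. We take $K=5$, so that the error is $O_\Lambda(\epsilon^3)$. In particular $\|u\|=1+O_\Lambda(\epsilon^3)$.

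The identity $d\langle H\rangle/dt=\langle\partial_tU\rangle$ and the bounds $|U|,|\partial_tU|\le C|x|$ give $\|x\psi_n\|+\|p\psi_n\|=O(\Lambda)$. For a symmetric operator $A$,
\[
|\langle\psi|A\psi\rangle-\langle\phi|A\phi\rangle|\le\|\psi-\phi\|\,(\|A\psi\|+\|A\phi\|).
\]
Hence $\langle g\rangle$ and $\bar z_T$ can be computed from the packets with error $O_\Lambda(\epsilon^3)$.

The third step is to find the centroid and the dynamical phase. At order zero, the first moments of the profile vanish and its symmetrized second moments are $\nu\Gamma_t$. During a flight, Eq.~(\ref{profile}) gives, to first order in $\epsilon$,
\[
\frac d{dt}\langle y\rangle=\langle\hat\eta\rangle,\qquad
\frac d{dt}\langle\hat\eta\rangle=-V''\langle y\rangle-\frac\epsilon2V'''\langle y^2\rangle .
\]
At an impact, Eq.~(\ref{refl}) gives, to the same order,
\begin{align*}
\langle y\rangle_+&=-\langle y\rangle+\epsilon\frac F{v^2}\langle y^2\rangle,\\
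\langle\hat\eta\rangle_+&=-\langle\hat\eta\rangle-\frac{2F}v\langle y\rangle-\epsilon\frac F{v^2}\langle y\hat\eta+\hat\eta y\rangle-\epsilon\Big(\frac{\dot F}{v^2}+\frac{F^2}{v^3}\Big)\langle y^2\rangle .
\end{align*}
Applying $\Delta$ to Newton's equation and to Eq.~(\ref{impact}) shows that $\frac12\epsilon\nu\xi_t$ obeys the same equations and jumps. Both start from zero, so
\begin{equation}
(\langle y\rangle,\langle\hat\eta\rangle)=\tfrac12\epsilon\nu\,\xi_t+O_\Lambda(\epsilon^2),\qquad
\bar z_T=z_T+\tfrac12\hbar\nu\,\xi_T+O_\Lambda(\epsilon^3).
\label{centroid}
\end{equation}

As in the classical case, $\int\langle H\rangle dt=T\langle H\rangle_0+\int\langle g\rangle dt$. Taylor expansion gives $\langle H\rangle_0=H+\frac12\hbar\nu\Delta H+O_\Lambda(\epsilon^3)$. For the packet on the actual trajectory, integrated over the whole line, it gives
\[
\langle g\rangle=g(x_t,t)+\tfrac12\hbar\nu(g'\xi_x+g''\Gamma_{xx})+O_\Lambda(\epsilon^3).
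\]

In a window there are two corrections. One is the interference term between $\psi_-$ and $\psi_+$. In the variable $x/\epsilon$ its amplitude is $O_\Lambda(\epsilon)$, because $g(0,t)=0$, and its wave number is at least $1/\Lambda\epsilon$. Two integrations by parts show that it is $O_\Lambda(\epsilon^3)$. The other correction comes from discarding the part of the packet that lies behind the wall and adding the part of its partner that lies in front. Since $|u_+(y)|=|u_-(-y)|$ at leading order, this correction is
\[
2\epsilon\,g'(0,t_j)\int\max\{0,\ {\rm sgn}(s)(y-vs)\}\,|u_-(y)|^2dy+\frac{O_\Lambda(\epsilon^2)}{1+s^2}.
\]
Its time integral is $\hbar g'\langle y^2\rangle/v+O_\Lambda(\epsilon^3)$, and $\langle y^2\rangle=\nu\Gamma_{xx}$ at leading order. This reproduces the last term of Eq.~(\ref{lapH}). Altogether,
\begin{equation}
\int_0^T\langle H\rangle\,dt=\Big(1+\tfrac12\hbar\nu\Delta\Big)\int_0^TH\,dt+O_\Lambda(\epsilon^3).
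\label{dyn}
\end{equation}

The fourth step is to evaluate the overlap. The operator $R$ is minus the parity times a shear, and parity commutes with the shears and with $h$. So $u_0(T)=(-1)^{(n+1)N}\hat S\chi_n$, where $\hat S$ is the metaplectic operator of $(-1)^NM_T$. Its Bargmann kernel is\cite{folland}
\[
\mu^{-1/2}\exp\Big[\frac{\beta\bar\alpha^2-\bar\beta\alpha^2+2\bar\alpha\alpha}{2\mu}\Big],\qquad|\beta|^2=|\mu|^2-1,
\]
with the root fixed by continuity. The diagonal matrix element is $n!$ times the coefficient of $(\bar\alpha\alpha)^n$,
\begin{equation}
\langle\chi_n|\hat S\chi_n\rangle=\mu^{-\nu}\sum_k\frac{n!\,(1-|\mu|^2)^k}{4^k\,k!^2\,(n-2k)!}=\frac{e^{-i\nu\theta}}{|\mu|^{1/2}}\,P_n(1/|\mu|).
\label{leg}
\end{equation}
Up to negligible terms $\bar z_0=z_0$, and
\[
W(-z_0)W(z_0-\bar z_T)W(z_T)=e^{i[\Omega(z_0,\bar z_T)-\Omega(\bar z_T,z_T)]/2\hbar}\,W(z_T-\bar z_T).
\]
By Eq.~(\ref{centroid}), the last operator changes the packet by $O_\Lambda(\epsilon)$. Equation~(\ref{gam}) becomes
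\[
\gamma_n=\frac1\hbar\Big[\Sigma+\tfrac12\Omega(z_T,z_0)+\tfrac12\Omega(z_T-z_0,\bar z_T-z_T)+\int_0^T\langle H\rangle dt\Big]+\arg\big[\langle\chi_n|u_0(T)\rangle+O_\Lambda(\epsilon)\big].
\]
Substituting Eqs.~(\ref{area}), (\ref{centroid}), (\ref{dyn}) and (\ref{leg}), and comparing with Eq.~(\ref{theta2}), proves Eq.~(\ref{main}).

Without the closing leg, the same calculation gives, for any endpoint,
\[
\gamma_n^{\rm MS}=\frac{\cal A}\hbar+\frac\nu2\Delta\!\int_0^T\!H\,dt+\arg\big[\langle\chi_n^\epsilon|W(z_T-z_0)u_0^\epsilon(T)\rangle+O_\Lambda(\epsilon)\big]+O_\Lambda(\epsilon).
\]
The matrix element is a Gaussian integral, so this determines $\gamma_n^{\rm MS}$ whenever the overlap is appreciable. For $z_T=z_0$ it reduces to Eq.~(\ref{main}), which completes the proof.

We now specialize to the impact oscillator and compare $\Theta$ with $\phi_c$, beginning with periodic orbits. If $x(t)$ is even in $t$, the torsion in Eq.~(\ref{fs}) is odd. Indeed, each term of the triple product contains nine time derivatives in all, and the norms are even. Hence \emph{$\phi_c$ vanishes over a full period of every even periodic orbit}. This includes all periodic orbits released from rest at $t=0$, and accounts for the absence of drift in $\phi_c$ on the periodic orbit of Ref.~\cite{SB}.

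The quantum phase difference need not vanish on such orbits. For $f>0$ and $0<\omega_0<\frac12$, consider
\begin{equation}
x(t)=\frac f{1-\omega_0^2}\Big[\frac{\cos\omega_0(\pi-|t|)}{\cos\pi\omega_0}-\cos t\Big],\qquad|t|\le\pi .
\label{orbit}
\end{equation}
This is an even orbit of period $2\pi$. It is positive except for one impact at $t=0$, where
\[
B\equiv\frac F{\omega_0v}=\frac{1-\omega_0^2}{\omega_0^2}\cot\pi\omega_0 .
\]
We follow it from $-\pi$ to $\pi$. Then $\mu=e^{2\pi i\omega_0}(1-iB)$ and $\theta=2\pi\omega_0-\arctan B$. Before the impact $\xi=0$, $\Gamma_{xx}=1/\omega_0$ and $\Gamma_{xp}=0$. After it, Eq.~(\ref{impact}) gives $\frac12f\xi_x=\omega_0B^2(\cos\omega_0t-B\sin\omega_0t)$. Equations (\ref{theta2}) and (\ref{lapH}) now yield
\begin{equation}
\Theta=\arctan B+\omega_0B^2\int_0^\pi(\pi-t)\sin t\,(\cos\omega_0t-B\sin\omega_0t)\,dt .
\label{example}
\end{equation}
As $\omega_0$ approaches $\frac12$, $B$ tends to zero through positive values. By Eq.~(\ref{31}), the limit of $\gamma_3^{\rm MS}-\gamma_1^{\rm MS}$ is then $2B+O(B^2)$. It takes a continuum of values while $\phi_c=0$, so it is not a function of $\phi_c$. No closing leg enters this example. We also note that ${\rm tr}\,M=2-4\omega_0^{-2}\cos^2\pi\omega_0$, so the orbit is unstable for $\omega_0\le\frac13$.

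For chaotic motion over long times, the two angles differ even in order of magnitude. We call a trajectory tempered, with Lyapunov exponent $\lambda\ge0$, if it is bounded, never grazes, and satisfies
\begin{equation}
|z_t|\ge e^{-o(t)},\qquad\|M_t\|=e^{\lambda t+o(t)},\qquad\|M_tM_s^{-1}\|\le e^{\lambda(t-s)+o(t)}\quad(0\le s\le t).
\label{temp}
\end{equation}
Nongrazing periodic orbits are tempered by Floquet theory. So is almost every bounded trajectory, for the following reasons.

A trajectory with $|z_t|\le r$ has spent the preceding time $r$ in a disc of radius $O(r)$. By area preservation, the initial points for which this happens in a given unit time interval have area $O(r)$. Letting $r\to0$ excludes grazing almost everywhere. Taking $r=k^{-2}$ in the $k$th interval gives the first condition, by the Borel-Cantelli lemma.

Next, the growth of $\log\|M_t\|$ over one driving period is at most $C+\sum_j\log(1+C/v_j)$. This is integrable over any bounded invariant set, because the flux of area through the wall is $v\,dv\,dt$. Oseledets' theorem\cite{osel} then gives the second condition and, if $\lambda>0$, a vector that contracts at the rate $\lambda$. Expanding in the images of this vector and of an independent one, and using $\det M_s=1$, gives the third. For $\lambda=0$ the third condition follows from the second.

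Our second result is the following. \emph{Let $f\ne0$ and $\omega_0\ne1$. On every tempered trajectory of the impact oscillator,}
\begin{equation}
\lim_{T\to\infty}\frac1T\log\Big(1+\sup_{T\le t\le T+1}|\Theta(t)|\Big)=2\lambda,\qquad
|\phi_c(T)|\le C(1+T+N)=e^{o(T)} .
\label{growth}
\end{equation}
The supremum excludes the impact times. The hypothesis covers the values $\omega_0=1.6$, $f=1$ used in Ref.~\cite{SB}.

The spacing of the impacts found above gives $N=e^{o(T)}$. To bound $\phi_c$ we use an integral-geometric argument of Milnor\cite{milnor}. The integral of $|\tau||\dot{\bf r}|$ is the length of the curve traced by the binormal on the unit sphere. By Crofton's formula, this is $\pi$ times the number of zeros of ${\bf e}\cdot(\dot{\bf r}\times\ddot{\bf r})$, averaged over unit vectors ${\bf e}$. During a flight this function is a trigonometric sum with frequencies in a fixed finite set. Unless it vanishes identically, it has a bounded number of zeros in any unit time interval. This proves the bound on $\phi_c$. Assigning a bounded extra angle to each impact would not affect it.

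For the upper bound on $\Theta$, note that the flights are linear. Thus $\xi_T=\sum_jM_TM_{t_j}^{-1}k_j$, where the source $k_j$ comes from the quadratic terms of Eq.~(\ref{impact}) and has size at most $e^{2\lambda t_j+o(T)}$. By Eq.~(\ref{temp}), $|\xi_T|\le e^{2\lambda T+o(T)}$. During a flight $|\mu|$ is constant and $\dot\theta=\omega_0$, and at an impact $\theta$ changes by less than $\pi$. Equations (\ref{theta2}) and (\ref{lapH}) then give $|\Theta(T)|\le e^{2\lambda T+o(T)}$.

For the lower bound, we differentiate Eq.~(\ref{theta2}) during a flight. Using $\omega_0^2\Gamma_{xx}+\Gamma_{pp}=\omega_0(4|\mu|^2-2)$ and $d\Omega(z,\xi)/dt=f\xi_x\cos t$, we obtain
\begin{equation}
\dot\Theta=2\omega_0(|\mu|^2-1)+\tfrac12(\omega_0^2x\xi_x+p\xi_p)-\tfrac14f\xi_x\cos t-\tfrac14(\omega_0^2x_0\xi_x+p_0\xi_p).
\label{rate}
\end{equation}
Here $\xi_x=\zeta e^{i\omega_0t}+{\rm c.c.}$ for some constant $\zeta$, and $x$ is a bounded free oscillation plus $f\cos t/(\omega_0^2-1)$. So $\dot\Theta$ contains only the frequencies $0$, $\omega_0$ and $\omega_0\pm1$. Its constant term and its coefficient of $e^{i(\omega_0+1)t}$ are
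\[
2\omega_0(|\mu|^2-1)+O(|\zeta|)\qquad\text{and}\qquad\frac f8\,\frac{\omega_0-1}{\omega_0+1}\,\zeta .
\]
They cannot both be small compared with $|\mu|^2-1$.

The function $\Theta$ solves a fixed linear differential equation with constant coefficients, of order at most eight. Consider an interval of length $L\le1$ inside a flight. Rescaling it to unit length and using compactness bounds the first seven derivatives of $\Theta$, and hence the two coefficients above, by $CL^{-7}(\max\Theta-\min\Theta)$. Therefore, on this interval,
\begin{equation}
\max\Theta-\min\Theta\ \ge\ C^{-1}L^7(|\mu|^2-1).
\label{osc}
\end{equation}
Since $N=e^{o(T)}$, the interval $[T,T+1]$ contains a piece of flight of length $e^{-o(T)}$. We take its middle third, where $|\mu|=e^{\lambda T+o(T)}$. Equation~(\ref{osc}) then completes the proof of Eq.~(\ref{growth}).

This growth is present in the quantum phases. Let $\lambda>0$. On the interval just chosen $x_t\ge e^{-o(T)}$, so we can take $\Lambda=e^{\lambda T+o(T)}$. For large $T$ we also have $|P_n(1/|\mu|)|\ge1/C\Lambda$. Equation~(\ref{main}) therefore holds there with a uniformly small error, up to times $T$ equal to a fixed positive multiple of $\log(1/\hbar)$. Followed continuously across the interval, $\gamma_3-\gamma_1$ sweeps a range $e^{2\lambda T+o(T)}$, while $\phi_c$ changes by a bounded amount.

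In summary, the geometric phases of displaced number states are equally spaced modulo $\pi$ in the classical limit, and the spacing is the classical angle $\Theta$ of Eq.~(\ref{theta}). This confirms the expectation of Ref.~\cite{SB} that neighboring states carry a classical angle even when the motion is chaotic, and it rules out the FS phase as that angle. The results concern fixed $n$ and small $\hbar$, and make no claim about the numerical curves of Ref.~\cite{SB}, which were computed with a different wave function. We have not optimized the constant in the logarithmic time, and we do not prove that trajectories with $\lambda>0$ fill a set of positive area.

The closing translation in Eq.~(\ref{gam}) corresponds to recombining the arms of an interferometer, and Eq.~(\ref{ham}) describes a trapped atom driven against a mirror. In that setting the large term ${\cal A}/\hbar$ cancels between neighboring vibrational states. The remaining geometric phase difference is independent of $\hbar$, and on an unstable trajectory its growth gives the Lyapunov exponent.

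\end{document}
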